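\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\B{\mathcal B}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Self-contacts of the discreteness locus for the modular mating family, and the chaos outside it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Klein combination locus $\K$ of the modular mating family $\F_a$ of holomorphic correspondences is an analogue of the Riley slice. We show that the analogy fails at the boundary. The real parameters $c_q$, $q\ge2$, at which a fixed point has multiplier $e^{2\pi i/q}$, were thought to be isolated discrete parameters outside $\overline\K$. We prove that each of them is discrete but lies on $\partial\K$, and that $\K$ touches itself there. The complement of $\overline\K$ has infinitely many components, so $\K$ is not bounded by a Jordan curve. We also prove that no backward critical $3$-relation lies in $\overline\K$. The closure of the simple relations of this type is the closure of an open set, and in this open set no transcendental parameter is discrete.
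\end{abstract}

\section{Introduction}

Let $Q(Z)=Z^3-3Z$, let $Cov_0^Q$ be the correspondence $Z^2+ZW+W^2=3$, and for $a\in\C\setminus\{1\}$ let $J_a$ be the M\"obius involution fixing $1$ and $a$. Bullett and Penrose \cite{BP} discovered that the family
$$\F_a=J_a\circ Cov_0^Q$$
contains matings between quadratic maps and the modular group. Bullett and Lomonaco \cite{BL1,BL2,BL3} developed its dynamical theory and showed that its connectedness locus is homeomorphic to the Mandelbrot set. Their theory applies on the {\it Klein combination locus} $\K$, where $J_a$ and $Cov_0^Q$ play ping-pong. Much less is known about $\partial\K$, where one example was analysed by Bullett and Curtis \cite{BC}, and about the rest of the parameter plane.

The natural model is the Riley slice of groups generated by two parabolics. Its boundary is a Jordan curve \cite{OM}, as Minsky \cite{Mi} had shown for the Bers and Maskit slices of punctured tori. Outside its closure relations are dense, by Sullivan's stability theorem \cite{Su}, and the discrete groups are isolated. They include sequences of Heckoid groups, which converge to the cusps and in which the cusp element has finite order (see \cite{AOPSY}).

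Bullett, Lomonaco, Lobato do Nascimento, Suarez Navarro and Ratis Laude \cite{T} recently proposed a similar picture for $\K$, supported by computer plots. Two of its features concern us. The first is the sequence
$$c_2=1-2\sqrt3,\quad c_3\approx-1.492,\quad c_4\approx-1.255,\quad\ldots\ \longrightarrow\ -1$$
of real parameters at which $\F_a$ has a fixed point of multiplier $e^{2\pi i/q}$. In Appendix II of \cite{T} these are presented as the counterparts of Heckoid groups: isolated discrete parameters outside $\partial\K$. Here $\F_a$ is {\it discrete} if some non-empty open set is disjoint from all its non-trivial images. Discreteness was proved by Curtis \cite{C} for $q=2$ and was open for $q>2$. We prove it for all $q$, but find that the parameters are not where they were expected to be.

\begin{thmA}
Let $q\ge2$.
\begin{enumerate}
\item[(i)] The parameter $c_q$ lies on $\partial\K$, and $\K$ touches itself there. Precisely, $\K$ is disjoint from $(-\infty,-1)$, while for every $\varepsilon>0$ it contains all $a$ sufficiently close to $c_q$ with $\varepsilon<|\arg(a-c_q)|<\pi-\varepsilon$.
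\item[(ii)] The correspondence $\F_{c_q}$ is discrete.
\item[(iii)] The set $\C\setminus\overline\K$ has infinitely many bounded components. In particular $\K\cup\{1\}$ is not a Jordan domain.
\end{enumerate}
\end{thmA}

The second feature is the set of {\it backward critical $3$-relations}, the parameters with $-1\in\F_a^n(\infty)$ for some $n\ge1$. Remark 7.1 of \cite{T} asks whether any of them lie on $\partial\K$. Sections 2.6 and 6.2 of \cite{T} conjecture that outside $\K$ both backward critical relations and non-discrete parameters are dense. Call a relation {\it simple} if the orbit from $\infty$ to $-1$ meets no branch point on the way (Section \ref{paths}), and let $\B$ be the closure of the set of simple backward critical $3$-relations.

\begin{thmB}\mbox{}
\begin{enumerate}
\item[(i)] No backward critical $3$-relation lies in $\overline\K$.
\item[(ii)] The set $\B$ is the closure of an open set $\U\subset\C\setminus\overline\K$, which meets infinitely many components of $\C\setminus\overline\K$.
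\item[(iii)] For every $a\in\U$ the grand orbit of $\infty$ is dense in a neighbourhood of $\infty$. For every transcendental $a\in\U$ the correspondence $\F_a$ is not discrete.
\end{enumerate}
\end{thmB}

Thus the question has a negative answer, and both density conjectures hold on an open set which accumulates at every simple relation. We do not prove that $\B$ is the whole complement of $\K$, so the conjectures remain open in full generality.

In Section \ref{flat} we find a slit flat cylinder which spirals into an attracting fixed point of $\F_0$. Its affine deformations give a holomorphic map from the upper half-plane $\HH$ into $\K$, along which the multiplier obeys an inequality of Pommerenke--Levin--Yoccoz type (see \cite{H}, and \cite{BL2} for this family). In Section \ref{contact} we deduce that two different pinching deformations converge to $c_q$. Pinching was first applied to correspondences by Bullett and Ha\"issinsky \cite{BH}, but we need no general convergence theorem. In Section \ref{comm} a lemma of Ghys \cite{G} gives two obstructions to lying in $\overline\K$, and in Section \ref{discrete} we use them to complete the proof of Theorem A.

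In Section \ref{dense} we construct $\U$. The use of flows in the closure of a pseudogroup comes from Loray and Rebelo \cite{LR}, the robust covering property from the blenders of Bonatti and D\'iaz \cite{BD}, and the passage from stability to rigidity from \cite{Su}. Section \ref{nondiscrete} adapts the proof of Ahlfors' finiteness theorem \cite{A} to finish the proof of Theorem B. We close with some questions.

\section{Preliminaries and notation}

\subsection{Paths and branches}\label{paths}

A step from $Z$ to $W$ is a {\it $J$-step} if $W=J_a(Z)$, and a {\it $Q$-step} if $W\in Cov_0^Q(Z)$. A {\it path} is a finite sequence of steps. It is {\it reduced} if it is non-empty and the two types alternate. Two consecutive steps of the same type can be deleted or merged into one. The {\it grand orbit} of $Z$ is the set of end points of paths from $Z$. A closed reduced path of even length is {\it periodic}; these paths are the cycles of $\F_a$ with their intermediate points included.

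At each $Z\ne\pm2$ the correspondence $Cov_0^Q$ has two holomorphic branches. At $\infty$ they are $\rho^{\pm1}$, where $\rho$ has order $3$. At $\pm1$ one branch is an involution fixing the point, and the other has a critical point with value $\mp2$. We write $C$ for the involution at $-1$. A {\it reduced branch} is a composition of such branches and of $J_a$ along a reduced path. It varies holomorphically with $a$.

A backward critical $3$-relation is the same thing as a reduced path from $\infty$ to $-1$ whose first and last steps are $J$-steps. It is {\it simple} if this path can be chosen to meet $\{\pm1,\pm2\}$ only at its last point.

For a given sequence of step types, the triples $(a,Z,W)$ such that $Z$ is joined to $W$ form a closed algebraic set. So a relation between the ends of a path which holds for an open set of values of $a$, of $Z$, or of $(a,Z)$, holds for all values. We call this {\it persistence}.

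\subsection{The Klein combination locus}

Following \cite{BL1}, $a\in\K$ if there are Jordan fundamental domains $\Delta_Q$ for $Cov_0^Q$ and $\Delta_J$ for $J_a$ with $\Delta_Q\cup\Delta_J=\widehat\C\setminus\{1\}$. In \cite{T} the boundaries are also required to be piecewise smooth and transverse to the parabolic axis at $1$. This can always be arranged \cite[Section 3]{BL1}, so the locus is the same.

An open set is {\it wandering} if no reduced path begins and ends in it. Thus $\F_a$ is discrete when it has a non-empty wandering set, as in Section 4.2 of \cite{T}. By persistence, if $\F_a$ is discrete then no reduced branch is the identity, and there are finitely many periodic paths of each length.

For $a\in\K$, a $J$-step takes $\Delta_J$ into $\Delta_Q\setminus\overline\Delta_J$, and a $Q$-step takes $\Delta_Q$ into $\Delta_J\setminus\overline\Delta_Q$. Hence $\Delta_a=\Delta_Q\cap\Delta_J$ is wandering. The Jordan curve $\partial\Delta_Q$ passes through $1$ and $\infty$, and all its points other than $1$ lie in $\Delta_J$, hence in $\overline\Delta_a$.

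\subsection{Quasiconformal deformations}\label{qc}

Let $\mu$ be a Beltrami coefficient invariant under $J_a$ and $Cov_0^Q$, and let $\phi$ be the solution of the Beltrami equation fixing $\pm1$ and $\infty$. Then $\mu=Q^*\mu'$ for some $\mu'$. If $\phi'$ solves the equation for $\mu'$ and fixes $\infty$, then $\phi'Q\phi^{-1}$ is a cubic polynomial with critical points $\pm1$. So $\phi$ conjugates $Cov_0^Q$ to itself, and $J_a$ to $J_{\phi(a)}$. The parameter $\phi(a)$ depends holomorphically on $\mu$, and it lies in $\K$ if $a$ does.

\subsection{The multiplier of a fixed point}

Let $x\neq1$ be a fixed point of $\F_a$ and put $y=J_a(x)$. Then $2xy-(a+1)(x+y)+2a=0$ and $x^2+xy+y^2=3$. Eliminating $xy$ gives $x+y=\sigma$ and $(x-y)^2=3(4-\sigma^2)$, where $\sigma=(a-3)/2$. The multiplier is
$$\lambda=\frac{(2x+y)(2x-a-1)}{(x+2y)(2y-a-1)}=\frac{m_1+m_2}{m_1-m_2},$$
with $m_1=3(\sigma^2+2\sigma-2)$ and $m_2=(2-\sigma)(x-y)$. Since $m_1^2-m_2^2=12(\sigma-1)(\sigma+1)^3$, we obtain
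\begin{equation}\label{belyi}
2-\lambda-\lambda^{-1}=\beta(a):=\frac{(a-7)^3(a+1)}{(a-5)(a-1)^3}.
\end{equation}
The critical points of $\beta$ are $7$, $1$ and $1\pm2\sqrt3$. The last two are simple and have value $4$, so the critical values are $0$, $\infty$ and $4$. On $[1-2\sqrt3,1)$ the function $\beta$ decreases from $4$ to $-\infty$, and it vanishes at $-1$.

For real $a<-1$ the fixed points $x$ and $y=\bar x$ are non-real and neutral. The parameter $c_q$ is the solution of $\beta(a)=4\sin^2(\pi/q)$ in $[1-2\sqrt3,-1)$.

\section{A holomorphic map from $\HH$ into $\K$}\label{flat}

\subsection{A slit cylinder in the dynamical plane of $\F_0$}

The parameter $a=0$ lies in $\K$ \cite[Proposition 4.4]{T}. The involution $J_0$ exchanges the disc $D=\{|Z-\frac12|<\frac12\}$ with its exterior, and acts on $\partial D$ by complex conjugation.

The set $Q^{-1}(\R)$ consists of $\R$ and the hyperbola $3(\Re Z)^2-(\Im Z)^2=3$. Write $E_\pm$ for the branch through $\pm1$, and $\Pi$ for the region between the branches. The map $Q$ is univalent on $\Pi$ and identifies conjugate points of $E_\pm$. Also $\overline D\setminus\{1\}\subset\Pi$. By ping-pong, the tile $T=\Pi\setminus\overline D$ is wandering.

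The region to the left of $E_+$, with $(-\infty,-2]$ removed, is a branched double cover of $\C\setminus(-\infty,-2]$ under $Q$. Its deck involution extends $C$ and acts on $E_-$ by conjugation. The map $g=J_0\circ C$ sends $\Pi\cup E_-$ univalently into $D$, and $g(D)$ is relatively compact in $D$. So $D$ is attracted to a real fixed point, whose multiplier lies in $(0,1)$.

For $\tau\in\HH$ write $\zeta=u+v\tau$ with $u,v$ real, and put
$$\mathcal C_\tau=\{u>0\}\setminus\{u\in\Z+[0,\tfrac12],\ v\in\Z+\tfrac12\}.$$

\begin{lemma}\label{cyl}
There are $\tau\in i\R_+$ and a holomorphic map $\psi:\mathcal C_\tau\to D$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi(\zeta+1)=g(\psi(\zeta))$ and $\psi(\zeta+\tau)=\psi(\zeta)$, and $\psi$ is injective on $\mathcal C_\tau/\tau\Z$.
\item[(b)] Suppose $\zeta,\zeta'$ lie off the lines $u\in\frac12\Z$ and $v\in\Z+\frac12$. If $\psi(\zeta)$ and $\psi(\zeta')$ lie in one grand orbit, then $\zeta'\equiv\pm\zeta$ modulo $\Z+\tau\Z$.
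\item[(c)] $Q\circ J_0\circ\psi$ extends meromorphically to $\{0<u<1\}$. The extension omits $Q(D)$ and has a pole at $(1+\tau)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tile $T$ is a quadrilateral whose sides are $E_-$, $\partial D$ and the two halves of $E_+$. Choose $\tau$ and a conformal map $\psi$ from the rectangle $\{-\frac12<u<0,\ |v|<\frac12\}$ onto $T$, taking the left side to $E_-$ and the right side to $\partial D$. It commutes with conjugation. The rules $\psi(-\zeta)=J_0\psi(\zeta)$ and $\psi(\zeta+1)=g\psi(\zeta)$ therefore extend it holomorphically to the half-strip $\{u>-\frac12,\ |v|<\frac12\}$, with values in $D$ for $u>0$.

For $-\frac12<u<0$ the boundary values $\psi(u\pm\tau/2)$ are conjugate points of $E_+$. The map $C$ has the same limit at both, namely the third point of their $Q$-fibre, which lies in $(-\infty,-2)$. So the boundary values of $\psi$ on the top and bottom of the half-strip agree for $u\in(\frac12,1)$. Applying $g$, they agree for $u\in k+(\frac12,1)$ for all $k\ge0$. Hence $\psi$ extends periodically to $\mathcal C_\tau$.

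The rectangles in (b) are mapped univalently onto the tiles $g^kJ_0T$ and $g^{k+1}T$, $k\geq 0$. Since $T$ is wandering, these tiles are disjoint and (b) holds. A holomorphic map which is injective on a dense open set is injective, and this gives (a).

For $0<u<1$ and $|v|<\frac12$, the point $J_0\psi(\zeta)$ is $\psi(-\zeta)$ or $C\psi(\zeta-1)$. So $QJ_0\psi$ takes values in $Q(\overline T)$, which is disjoint from $Q(D)$. Its boundary values on the two sides of a slit agree, because $Q$ identifies conjugate points of $E_+$, and it tends to $\infty$ at the tip of the slit. This gives (c).
\end{proof}

\subsection{Affine deformations}

Write $\tau_0$ and $\psi_0$ for the objects in Lemma \ref{cyl}. For $\tau\in\HH$, the real linear map $L_\tau$ with $1\mapsto1$ and $\tau_0\mapsto\tau$ has constant Beltrami coefficient $(\tau_0-\tau)/(\tau_0+\tau)$. Transfer this coefficient to $T$ by the conformal map from the rectangle.

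Apart from countably many exceptions, each point of the grand orbit of $T$ outside $T$ is joined to $T$ by a unique reduced path. So the coefficient spreads to an invariant one, which we extend by zero. Section \ref{qc} now gives conjugacies $\phi_\tau$ and a holomorphic map
$$\HH\to\K,\qquad\tau\mapsto a(\tau)=\phi_\tau(0).$$
Constant coefficients are invariant under $\zeta\mapsto\pm\zeta+\text{const}$, so $\psi_\tau=\phi_\tau\psi_0L_\tau^{-1}$ is holomorphic on $\mathcal C_\tau$. It satisfies Lemma \ref{cyl} with $D_\tau=\phi_\tau(D)$, $g_\tau=\phi_\tau g\phi_\tau^{-1}$ and $J_{a(\tau)}$ in place of $D$, $g$ and $J_0$.

Let $x_\tau$ be the attracting fixed point of $g_\tau$. Write its multiplier as $e^{-2\pi i/\nu(\tau)}$, where $\nu:\HH\to\HH$ is holomorphic and $\nu(\tau_0)\in i\R_+$.

\begin{prop}\label{yoccoz}
For every $q\in\Z$ and $\tau\in\HH$,
$$\frac{|\nu(\tau)-q|^2}{\Im\nu(\tau)}\le2\,\frac{|\tau-q|^2}{\Im\tau}.$$
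\end{prop}

\begin{proof}
Put $\nu=\nu(\tau)$. In the Koenigs coordinate, the quotient of $D_\tau\setminus\{x_\tau\}$ by $g_\tau$ is the torus $\C/(\Z+\nu\Z)$, in which the classes $\pm\nu$ are loops around $x_\tau$. By Lemma \ref{cyl}(a), $\psi_\tau$ induces a conformal embedding into this torus of $\C/(\Z+\tau\Z)$ minus a horizontal slit of length $\frac12$.

The embedding takes the class $1$ to the class $1$. At $\tau_0$ this holds because $\psi_0$ is real on $\R_+$, and elsewhere it holds by continuity. The class $\tau$ is represented by a closed loop in $D_\tau\setminus\{x_\tau\}$, so it goes to a multiple of $\nu$. Intersection numbers are preserved, so it goes to $\nu$.

Each closed geodesic in the class $\tau-q$ crosses the horizontal circle containing the slit exactly once. Those which miss the slit therefore form an annulus of half the total area, whose modulus is $\frac12\Im\tau/|\tau-q|^2$. Its image lies in the class $\nu-q$. By Gr\"otzsch's inequality, an annulus in that class has modulus at most $\Im\nu/|\nu-q|^2$.
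\end{proof}

\section{The locus $\K$ touches itself at $c_q$}\label{contact}

\begin{lemma}\label{realout}
$\K\cap(-\infty,-1)=\emptyset$.
\end{lemma}

\begin{proof}
For $a\in\K$ the sets $\Lambda_+=\bigcap_n\F_a^n(\widehat\C\setminus\Delta_J)$ and $\Lambda_-=J_a(\Lambda_+)$ meet only at $1$. They do not depend on the choice of transverse fundamental domains \cite[Section 2]{BL2}. For real $a$ they are therefore invariant under conjugation. If $a<-1$, one of the fixed points $x$ and $\bar x=J_a(x)$ lies outside $\Delta_J$, hence in $\Lambda_+$. Then both lie in $\Lambda_+\cap\Lambda_-$, which is impossible.
\end{proof}

\begin{prop}\label{landing}
Let $q\ge2$. As $\tau\to q$ non-tangentially, $a(\tau)$ tends to $c_q$ from the upper half-plane. As $\tau\to-q$ non-tangentially, it tends to $c_q$ from the lower half-plane. The set $a(\HH)$ contains the sectors described in Theorem A(i).
\end{prop}

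\begin{proof}
On the half-plane $\Im\theta<0$ the function $4\sin^2\theta$ omits the critical values of $\beta$. So there is a unique holomorphic function $A$ there with
$$\beta(A(\theta))=4\sin^2\theta,\qquad A(\pi/\nu(\tau_0))=0.$$
By \eqref{belyi} and uniqueness of lifts, $a(\tau)=A(\pi/\nu(\tau))$.

On the negative imaginary axis $4\sin^2\theta$ is negative, so $A$ takes values in $(-1,1)$ and tends to $-1$ as $\theta\to0$. The map $\beta$ is unbranched on $(c_2,-1]$. Hence $A$ continues analytically across $(-\pi/2,\pi/2)$, as an even function with values in $(c_2,-1]$. It also continues across $\pm\pi/2$, with non-zero derivative, since $\beta-4$ and $4\sin^2\theta-4$ both have double zeros at the relevant points. Thus $\nu\mapsto A(\pi/\nu)$ is conformal at $\pm q$ and takes both points to $c_q$. Its derivative is positive at $q$ and negative at $-q$.

Conjugating $\nu$ by $w\mapsto-1/(w\mp q)$ gives a map $\tilde\nu:\HH\to\HH$, and Proposition \ref{yoccoz} says that $\Im\tilde\nu(w)\ge\frac12\Im w$. By the Julia--Wolff lemma, $\tilde\nu(w)/w$ has a finite positive non-tangential limit at $\infty$. So $\nu$ has non-tangential limit $\pm q$ at $\pm q$, with a finite positive angular derivative. By Rouch\'e's theorem, $\nu(\HH)$ contains the part near $\pm q$ of every Stolz angle. The proposition follows.
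\end{proof}

Lemma \ref{realout} and Proposition \ref{landing} prove Theorem A(i).

\section{Two obstructions to lying in $\overline\K$}\label{comm}

We use the following form of the Zassenhaus lemma; see \cite[Proposition 2.1]{G} and \cite[Lemma 3.0]{LR}.

\begin{lemma}[Ghys]\label{ghys}
There is $\varepsilon_0>0$ with the following property. If $h_1,h_2$ are holomorphic on the unit disc and $\varepsilon_0$-close to the identity, then the commutators $h_{k+2}=[h_k,h_{k+1}]$ are defined on the disc of radius $\frac12$ and converge uniformly to the identity there.
\end{lemma}

Each $h_k$ is a non-trivial element of the free group on $h_1,h_2$. Suppose that $h_1,h_2$ are branches of $\F_a$ in some coordinate, and that every non-trivial element of this free group simplifies to a reduced branch. Then the smaller disc meets no wandering set. This is how we apply the lemma.

\begin{prop}\label{no3}
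No backward critical $3$-relation $a_0$ lies in $\overline\K$.
\end{prop}

\begin{proof}
Use the coordinate $u=\log(1/Z)$ near $\infty$. Following the path from $\infty$ to $-1$, and taking square roots if it passes through a branch point, we obtain a reduced branch $\varphi$ on a left half-plane with
$$\log(\varphi+1)=\kappa u+\text{const}+o(1)\qquad(\Re u\to-\infty),$$
where $\kappa\in2^{\Z}$. So $\rho$ and $c=\varphi^{-1}C\varphi$ lift to maps of the form $u\pm2\pi i/3+o(1)$ and $u+\pi i/\kappa+o(1)$. Therefore
$$h_1=\rho c\rho^{-1}c^{-1},\qquad h_2=\rho^{-1}c\rho c^{-1}$$
are both of the form $u+o(1)$.

After cancellation, a non-trivial reduced word in $h_1,h_2$ is an alternating product of letters $c^{\pm1}$ and letters $\rho^{\pm1},\rho^{\pm2}$. The former are reduced branches which begin and end with $J$-steps, and the latter are single $Q$-steps. So the word is a reduced branch.

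Choose a disc of radius $10$, so far to the left that Lemma \ref{ghys} applies on it after rescaling. The lemma still applies to the continuations of $h_1,h_2$ for all $a$ near $a_0$. The concentric disc of radius $5$ covers a large circle $|Z|=R$. If $a$ were in $\K$, this circle would meet $\partial\Delta_Q\setminus\{1\}$, so the disc would meet the wandering set $\Delta_a$. Hence a neighbourhood of $a_0$ is disjoint from $\K$.
\end{proof}

This is Theorem B(i). The second obstruction is an analogue of Chuckrow's theorem that limits of discrete faithful representations are faithful.

\begin{prop}\label{faithful}
If $a_0\in\overline\K\setminus\{1\}$, then no reduced branch of $\F_{a_0}$ is the identity.
\end{prop}

\begin{proof}
Suppose one is. After conjugating, its path $Z_0,\dots,Z_n=Z_0$ begins with a $Q$-step and ends with a $J$-step. By analytic continuation the $Z_j$ are non-constant rational functions on an irreducible curve. The pair $(Z_0,Z_1)$ maps this curve onto the irreducible conic $Z^2+ZW+W^2=3$. So, for all but finitely many $z$, each of the two $Q$-steps from $z$ begins a periodic path which avoids $\{\pm1,\pm2,\infty,a_0\}$ and along which the branch is the identity. Call these branches $h_1$ and $h_2$.

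Consider the graph whose edges are the points of the sphere, and whose vertices are the fibres of $Q$ and the orbits of $J_{a_0}$. Away from the points just listed, reduced paths are the paths without backtracking in this graph. Our two loops are cyclically reduced, end with the same step, and begin with different steps. So they do not commute, and they generate a free group of rank $2$. Its non-trivial elements are represented by reduced paths. The same cancellations hold for the continuations of $h_1,h_2$ to a small disc about $z$ and to parameters near $a_0$.

Take $a_k\to a_0$ in $\K$. Along a subsequence, the curves $\partial\Delta_Q$ for $a_k$ converge to a continuum containing $1$ and $\infty$. Choose $z$ on this continuum, outside the finite exceptional set. For large $k$, Lemma \ref{ghys} applies to the continuations of $h_1,h_2$ on a fixed small disc about $z$. But the concentric disc of half the radius meets $\Delta_{a_k}$, a contradiction.
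\end{proof}

\section{Discreteness at $c_q$, and the components of $\C\setminus\overline\K$}\label{discrete}

\subsection{Proof of Theorem A(ii)}

Let $\tau=q+it$ with $0<t<1$, put $r=1/(8q)$, and define
$$\chi_t(\xi)=\psi_\tau\Big(\frac{1+\tau}2+t\xi\Big).$$
In this coordinate $u=\frac12+t\Re\xi-q\Im\xi$ and $v=\frac12+\Im\xi$. The slits lie over $t\Re\xi\in\Z+[-\frac12,0]$, and the congruence of Lemma \ref{cyl}(b) becomes $\xi'\equiv\pm\xi$ modulo $t^{-1}\Z+i\Z$. Let $L$ be the half-line $r-i[0,\infty)$. Lemma \ref{cyl} has three consequences.

\begin{enumerate}
\item On each disc of radius $r$ centred on $L$, the map $\chi_t$ is univalent and its image is wandering. Indeed, no two points of the disc are congruent. By (b), a reduced branch taking part of the image into the image would be the identity, which is impossible because $a(\tau)\in\K$.
\item We have $\chi_t(\xi-i)=g_\tau^q(\chi_t(\xi))$ on $L$, since $-it=q-\tau$. Hence the curve $\chi_t(L)$ tends to $x_\tau$.
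\item The functions $F_t=Q\circ J_{a(\tau)}\circ\chi_t$ extend meromorphically to $|\xi|<2r$, with $F_t(0)=\infty$. They form a normal family as $t\to0$. Indeed $F_t$ omits the connected set $Q(D_\tau)$, whose spherical diameter is bounded below because $1$ and $a(\tau)$ lie on $\partial D_\tau$.
\end{enumerate}

Let $t\to0$ along a sequence, passing to subsequences as needed. Then $a(\tau)\to c_q$, and $x_\tau$ tends to a non-real fixed point $x$. Let $g_*$ be the branch of $\F_{c_q}$ fixing $x$. By Proposition \ref{faithful}, $g_*^q$ is not the identity. So there is a small closed disc $N$ about $x$, disjoint from $\R$, such that $g_*^q$ has no fixed point on $\partial N$.

We claim that there are $\delta>0$ and points $\xi_t\in L$ with $\chi_t(\xi_t)\in N$ and $|\chi_t'(\xi_t)|\ge\delta$.

Suppose first that the curves $\chi_t(L)$ leave $N$, and let $\chi_t(\xi)$ be the last point on $\partial N$. By property 2, continued analytically along the tail of the curve, $|\chi_t(\xi-i)-\chi_t(\xi)|$ is bounded below. The required point lies on the segment $[\xi,\xi-i]$.

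Suppose instead that the curves stay in $N$, and take $\xi_t=r$. If $\chi_t'(r)\to0$, then by Koebe's theorem $\chi_t$ tends to a constant $z\in N$ near $r$. Since $J_{c_q}(\infty)$ is real, $F_t$ tends to the finite constant $Q(J_{c_q}(z))$ near $r$. This contradicts property 3, and proves the claim.

By property 1 and Koebe's theorem, there is a fixed open disc $V$ which is wandering for all our parameters $a(\tau)$. A reduced path for $\F_{c_q}$ with both ends in $V$ would persist for nearby parameters. So $V$ is wandering for $\F_{c_q}$.\qed

\subsection{Proof of Theorem A(iii)}

\begin{lemma}\label{realrel}
Simple backward critical $3$-relations in $(-\infty,-1)$ accumulate at $-1$.
\end{lemma}

\begin{proof}
For real $a\le-1$ close to $-1$, the map $J_a\circ C$ is continuous and increasing on $[-1,0]$, an interval which $C$ sends to $[-\sqrt3,-1]$. Follow the orbit of $J_a(\infty)=(a+1)/2$ under this map for as long as it stays in $(-1,0]$. For $a=-1$ the point $-1$ is fixed, and the orbit stays for ever. For $a<-1$ the map has no fixed point in $[-1,0]$ and moves points to the left, so the orbit leaves.

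Fix $a_1<-1$ close to $-1$, and suppose its orbit leaves within $k$ steps. Let $b$ be the largest parameter in $[a_1,-1]$ whose orbit leaves within $k$ steps. Then $b<-1$, and its orbit lands exactly on $-1$. The resulting relation is simple.
\end{proof}

Join $q$ to $-q$ by an arc in $\HH$ which is vertical near its ends. By Proposition \ref{landing}, its image under $\tau\mapsto a(\tau)$, completed by the point $c_q$, is a closed curve $L_q\subset\overline\K$. By Lemma \ref{realout} this curve meets $(-\infty,-1)$ only at $c_q$, where it crosses from one half-plane to the other. So $L_q$ has winding number $0$ about $(-\infty,c_q)$ and $\pm1$ about $(c_q,-1)$.

The parameters of Lemma \ref{realrel} lie outside $\overline\K$ by Proposition \ref{no3}. They lie in infinitely many of the intervals $(c_q,c_{q+1})$. The winding numbers show that parameters in different intervals belong to different components of $\C\setminus\overline\K$, and that these components are bounded.\qed

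\section{Open sets in which critical relations are dense}\label{dense}

\subsection{Rescaling near a simple relation}

Let $a_0$ be a simple backward critical $3$-relation, and write $a=a_0+s$. For small $s$, a branch $\varphi_a$ along the path from $\infty$ to $-1$ is univalent on a fixed neighbourhood $N$ of $\infty$. The involution $c=\varphi_a^{-1}C\varphi_a$ is a reduced branch which begins and ends with $J$-steps. Take $N$ so small that the paths defining $c$ and $\rho$ on $N$ avoid $1$ and $\pm2$.

Let $H=\langle\rho\rangle*\langle c\rangle\cong C_3*C_2$. A word in $\rho$ and $c$ is {\it admissible} on a set if all its partial compositions keep that set in $N$.

Choose a coordinate $z$ at $\infty$ in which $\rho(z)=\omega z$, where $\omega=e^{2\pi i/3}$. Let $\epsilon(s)$ be the coordinate of the fixed point $\varphi_a^{-1}(-1)$ of $c$. Then $\epsilon(0)=0$, and $\epsilon\not\equiv0$ by persistence and Proposition \ref{no3}. In the coordinate $\zeta=z/\epsilon(s)$ the point $\infty$ is $0$, the fixed point of $c$ is $1$, and
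$$\rho(\zeta)=\omega\zeta,\qquad c(\zeta)=2-\zeta+\sum_{j\ge2}\alpha_j(s)\,\epsilon(s)^{j-1}(\zeta-1)^j$$
with $\alpha_j$ holomorphic. So each element of $H$ has an expansion
$$u_0(\zeta)+\sum_{k\ge1}s^kp_k(\zeta),$$
where $u_0$ is a Euclidean isometry and the $p_k$ are polynomials. It converges on any given $\zeta$-disc once $s$ is small. A non-trivial element of $H$ is a reduced branch. By persistence it is not the identity for all $s$, since $\F_0$ is discrete.

\begin{lemma}\label{blender}
There are a disc $B=\{|\zeta|<R\}$ containing $1$, an element $f\in H$, and parameter discs $U$ arbitrarily close to $a_0$, each equipped with elements $h_1,\dots,h_l\in H$, such that the following hold for $a\in U$.
\begin{enumerate}
\item[(a)] $f$ is admissible on $2B$. It has a simple fixed point in $B$, whose multiplier $m(a)$ is a non-constant holomorphic function.
\item[(b)] Each $h_i$ is admissible and univalent on $2B$, maps $2B$ into $\frac74B$, and satisfies $|h_i'|\le\frac12$ there. Moreover $\overline B\subset\bigcup_ih_i(B)$.
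\end{enumerate}
\end{lemma}

\begin{proof}
At $s=0$ the element $\rho c$ is a rotation of order $6$, so $\rho c$ has a fixed point which is holomorphic in $s$. Hence
$$(\rho c)^6=\zeta+s^kp(\zeta)+O(s^{k+1}),$$
where $k\ge1$ and $p$ is a non-zero polynomial vanishing at the centre of that rotation. In particular $\deg p\ge1$.

At $s=0$ the element $w=\rho c\rho^{-1}c$ is the translation by $d=2\omega-2$. Passing from $u=\zeta+s^kp+\cdots$ to $w^{-1}uwu^{-1}$ replaces $p(\zeta)$ by $p(\zeta+d)-p(\zeta)$, which lowers the degree by exactly one. So $H$ contains elements
$$f=\zeta+\alpha s^k(\zeta-\zeta_0)+O(s^{k+1}),\qquad f_1=\zeta+\alpha s^kd+O(s^{k+1}),$$
with $\alpha\ne0$. Take $R>\max(1,|\zeta_0|)$. For small $s\neq0$, $f$ has a fixed point near $\zeta_0$ with multiplier $1+\alpha s^k+O(s^{k+1})$. This gives (a).

Now let $s\to0$ along a ray on which $\delta=-\alpha s^k$ is positive. For fixed real $t$, Euler's method gives
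$$f^{\lfloor t/\delta\rfloor}\to\zeta_0+e^{-t}(\zeta-\zeta_0),\qquad f_1^{\lfloor t/\delta\rfloor}\to\zeta-td$$
locally uniformly, with all partial compositions locally bounded. Conjugating $f_1$ by $\rho$ gives the translations by $-t\omega d$ as well. So every map $\zeta\mapsto\zeta/4+b$, $b\in\C$, is a limit of admissible words.

Choose $b_1,\dots,b_l\in\overline B$ such that the discs $b_i+\frac14B$ cover $\overline B$. For small $s$ on the ray, the words approximating the maps $\zeta/4+b_i$ satisfy (b) with room to spare. They continue to do so on a parameter disc $U$ about $a_0+s$.
\end{proof}

\subsection{Density of relations}

\begin{prop}\label{density}
Let $U$ be as in Lemma \ref{blender}. For each $a\in U$ the grand orbit of $\infty$ is dense in $B$. Simple backward critical $3$-relations are dense in $U$.
\end{prop}

\begin{proof}
For a sequence $\mathbf i=(i_1,i_2,\dots)$ write $h_{\mathbf i}^n=h_{i_1}\circ\dots\circ h_{i_n}$. On $2B$ these maps converge to a constant $\eta_{\mathbf i}(a)$, which is holomorphic in $a$. By the covering property, each $\zeta\in B$ lies in $h_{\mathbf i}^n(B)$ for some $\mathbf i$ and all $n$. Then $h^n_{\mathbf i}(0)\to\zeta$, which proves the first statement.

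Suppose a disc $U'\subset U$ contains no simple relation. Let $u$ and $u'$ be words admissible at $0$ and $1$ respectively, throughout $U'$. Then $u(0)\ne u'(1)$ throughout $U'$. Indeed, equality would give a path from $\infty$ to $-1$ avoiding $1$ and $\pm2$. Reduce it, stop at its first visit to $-1$, and delete any initial $Q$-step. The last step is a $J$-step, since a $Q$-step to $-1$ comes from $-1$ or $2$. So we would have a simple relation.

Call a function on $U'$ a {\it leaf} if it is a locally uniform limit both of functions $u(0)$ and of functions $u'(1)$. By Hurwitz's theorem, two leaves which agree at one parameter are identical. Each $\eta_{\mathbf i}$ is a leaf, and so are its images under $\rho$, $f$ and the $h_i$.

Fix $a_1\in U'$. The formula $\phi_a(\eta_{\mathbf i}(a_1))=\eta_{\mathbf i}(a)$ defines a holomorphic motion of the set $K=\{\eta_{\mathbf i}(a_1)\}$, which contains $B$. It is equivariant for the $h_i$ on $K$, for $\rho$ on $B$, and for $f$ near its fixed point. By the $\lambda$-lemma \cite{MSS}, $\phi_a$ is quasiconformal on the interior of $K$. Its Beltrami coefficient $\mu$ is invariant under the $h_i$ and $\rho$, taken at the parameter $a_1$.

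We show that $\mu=0$ on $B$. Let $\zeta\in B$ be a Lebesgue point of $\mu$, and choose $\mathbf i$ with $\zeta\in h^n_{\mathbf i}(B)$ for all $n$. The maps $h^n_{\mathbf i}$ are univalent on $2B$, so they have bounded distortion on $B$. Hence $\mu\circ h^n_{\mathbf i}\to\mu(\zeta)$ in measure on $B$. Along a subsequence, $(h^n_{\mathbf i})'/|(h^n_{\mathbf i})'(0)|$ tends to a nowhere vanishing holomorphic function $G$. Invariance gives
$$\mu=\mu(\zeta)\,\overline G/G\qquad\text{almost everywhere on }B.$$
The right side is continuous and invariant under $\rho$, a rotation of order $3$, so it vanishes at $0$. Hence $\mu(\zeta)=0$.

Thus $\phi_a$ is conformal on $B$, and $m(a)=m(a_1)$ for all $a\in U'$. This contradicts Lemma \ref{blender}(a).
\end{proof}

Let $\U$ be the union of the discs $U$, over all simple relations $a_0$. By Proposition \ref{no3} we may take them disjoint from $\overline\K$. Every simple relation lies in $\overline\U$, and simple relations are dense in $\U$, so $\overline\U=\B$. Section \ref{discrete} showed that infinitely many components of $\C\setminus\overline\K$ contain simple relations, and each such component meets $\U$. This proves Theorem B(ii) and the first assertion of Theorem B(iii).

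\section{Transcendental parameters in $\U$ are not discrete}\label{nondiscrete}

\begin{lemma}\label{transc}
Let $a$ be transcendental. A periodic path other than the constant path at $1$ avoids $\{\pm1,\pm2,\infty\}$, and its multiplier is not a root of unity.
\end{lemma}

\begin{proof}
Consider first the parameter $0$. We have $\F_0(\overline D)\subset D\cup\{1\}$, and the only point of $\overline D$ with image $1$ is $1$ itself. So every other cycle either lies in $D$, or does so after applying $J_0$ and reversing time. On $D$ the correspondence $\F_0$ has two univalent branches, with disjoint images in $D$. By the Schwarz lemma a cycle in $D$ is attracting. The points of its path have $Q$-values in $Q(D)$, so they avoid $\{\pm1,\pm2,\infty\}$.

These properties are preserved by the conjugacies $\phi_\tau$, so the lemma holds for every $a(\tau)$. The map $a(\tau)$ is non-constant, so it takes a transcendental value. A field automorphism of $\C$ carries this value to $a$ and preserves the statement.
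\end{proof}

Let $a\in U$ be transcendental, with $U$ as in Lemma \ref{blender}, and suppose that $V$ is a wandering disc. We will construct a thrice-punctured sphere and then show that it has at most two punctures.

\subsection{The quotient surface}

Let $X$ be the closure of the union of the grand orbits of $\infty$, $\pm1$ and $a$, and let $G=\widehat\C\setminus X$. Both sets are invariant, and $B\subset X$ by Proposition \ref{density}. The disc $V$ meets each grand orbit at most once, so after shrinking it we have $V\subset G$. Let $\pi:\HH\to G_0$ be a universal covering of the component of $G$ containing $V$.

There is no branching over $G$. So following $\pi$ by any path of branches gives a holomorphic map $\sigma:\HH\to G$, which is a universal covering of a component. Call these maps {\it sheets}. Let $\Gamma$ be the group of $\gamma\in PSL(2,\R)$ for which $\pi\gamma$ is a sheet. It contains the deck transformations of every sheet. Two points of $\HH$ are $\Gamma$-equivalent exactly when their images lie in one grand orbit. The group $\Gamma$ is discrete because $V$ is wandering. Put $S=\HH/\Gamma$.

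Given $\gamma\in\Gamma$, choose a sheet $\sigma$ which minimizes the length $n$ of a path of sheets from $\sigma$ to $\sigma\gamma$. If $n\ge2$, the first and last steps have different types, since otherwise the second sheet on the path would do better. So one of the following holds.
\begin{enumerate}
\item[(I)] $n\le1$. Then $\gamma$ permutes a set of at most three sheets containing $\sigma$, so $\sigma\gamma^6=\sigma$.
\item[(II)] $n\ge2$ is even, and the path from $\sigma$ to $\sigma\gamma$ is reduced.
\end{enumerate}
It follows that $\Gamma$ has no elliptic element $\gamma$. Indeed, $n=0$ is impossible, because deck transformations act freely. Evaluating at the fixed point of $\gamma$, the case $n=1$ gives a point of $G$ fixed by $J_a$ or $Cov_0^Q$, although all such points lie in $X$. Case (II) gives a periodic path in $G$ whose multiplier is a root of unity, contrary to Lemma \ref{transc}.

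\begin{lemma}
The surface $S$ is a thrice-punctured sphere.
\end{lemma}

\begin{proof}
Lift a Beltrami coefficient on $S$ to the grand orbit of $G_0$ and extend it by zero. Call the result $\mu$. For small $t$, the map $\phi_t$ associated to $t\mu$ conjugates $\F_a$ to some $\F_{a_t}$. It is conformal on $B$, so $m(a_t)=m(a)$ and hence $a_t=a$.

Thus $\phi_t$ commutes with $J_a$ and $Cov_0^Q$, and fixes $\infty$, $\pm1$ and $a$. It permutes the finitely many end points of paths of given length from these four points. By continuity in $t$ it fixes them, so it fixes $X$ pointwise.

Differentiating at $t=0$ shows that $\int\mu\,\omega=0$ for every rational quadratic differential $\omega$ whose poles are simple and lie in $X$. By Bers' approximation theorem \cite{Be}, such differentials are dense among the integrable holomorphic quadratic differentials on $G$. Every integrable holomorphic quadratic differential on $S$ is the push-forward of one on $G_0$, by the surjectivity of Poincar\'e series \cite{K}. So every such differential on $S$ is orthogonal to all Beltrami coefficients, and is zero. The only hyperbolic surface with this property is the thrice-punctured sphere.
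\end{proof}

\subsection{Counting cusps}

In the coordinate $t=1/(Z-1)$, the involution $J_a$ is $t\mapsto2/(a-1)-t$. The branch of $\F_a$ fixing $Z=1$ is
$$t\mapsto t+b_0+O(1/t),\qquad b_0=\frac2{a-1}-\frac13\ne0.$$

\begin{lemma}\label{cusps}
For each cusp of $S$, one of the following holds.
\begin{enumerate}
\item[(a)] The grand orbit of every neighbourhood of the cusp contains a punctured neighbourhood of $a$.
\item[(b)] The grand orbit of every neighbourhood of the cusp contains all sufficiently distant points of the ray $t\in ib_0\R_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize so that the stabilizer of the cusp is generated by $\gamma(w)=w+1$, and choose $\sigma$ as above.

Suppose that $\sigma\gamma^k=\sigma$ for some $k\ge1$. Then $\sigma$ maps each horodisc onto a set containing a punctured neighbourhood of an isolated point of $X$. This point lies in the grand orbit of $\infty$, $\pm1$ or $a$, and all points of its grand orbit are isolated in $X$. The grand orbits of $\infty$ and $-1$ meet $B\subset X$, so they are excluded. The grand orbit of $a$ gives (a), and that of $1$ gives (b).

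Otherwise we are in case (II). Moreover $\sigma$ is univalent on a horodisc, since points of a small horodisc can be identified only by powers of $\gamma$. The sheets omit $X$, so they are Lipschitz from the hyperbolic to the spherical metric. As $y\to\infty$, the paths from $\sigma(iy)$ to $\sigma(iy+1)$ therefore accumulate only on periodic paths of length $n$. These are finite in number, so the paths converge to one of them, based at a point $p$.

By Lemma \ref{transc}, $p\neq\infty$ and the limit path avoids $\pm2$. So the branch $h$ along it is holomorphic at $p$, and $\sigma(iy+1)=h(\sigma(iy))$ for large $y$. The univalent map $\sigma$ omits $p$ on the horodisc. By Koebe's theorem,
$$|\sigma(iy+1)-\sigma(iy)|=O(1/y)\,|\sigma(iy)-p|.$$
Hence $h'(p)=1$. By Lemma \ref{transc} the limit is the constant path at $1$. In the coordinate $t$ we thus have $h(t)=t+b+O(1/t)$, with $b=\pm nb_0/2$.

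The function $\Phi=t\circ\sigma$ is holomorphic and univalent on the horodisc, and $\Phi(iy+1)-\Phi(iy)\to b$. By Koebe's theorem $\Phi'(iy)\to b$, so $\Phi(iy)\sim iby$. By the same theorem, the image of $\{\Im w>y/2\}$ contains a disc about $\Phi(iy)$ of radius comparable to $y$. So the image of every horodisc contains the distant part of a sector about the ray $ib\R_+$. After applying $J_a$ if necessary, this gives (b).
\end{proof}

Distinct cusps have disjoint neighbourhoods in $S$, and the corresponding grand orbits are then disjoint. So at most one cusp satisfies (a), and at most one satisfies (b). But $S$ has three cusps. This contradiction shows that there is no wandering disc, and completes the proof of Theorem B.\qed

\section{The revised picture of $\partial\K$}

The difference between $\K$ and the Riley slice has a simple source. A M\"obius transformation with multiplier $e^{2\pi i/q}$ has finite order. A Heckoid group therefore satisfies a relation, which keeps it away from the closure of the slice. The corresponding branch of $\F_{c_q}$ has infinite order, so its fixed point is parabolic. Like the root of a satellite component of the Mandelbrot set, it can be perturbed in two ways, making the fixed point attracting or repelling. These two perturbations are the two sides of $\K$ at $c_q$.

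Three questions remain.
\begin{enumerate}
\item Is $\K\cup\B$ the whole parameter space? The corresponding statement for groups rests on Sullivan's theorem that limit sets carry no invariant line fields. We know of no substitute for it here.
\item Are the $c_q$ the only points at which $\K$ touches itself? Does each interval $(c_q,c_{q+1})$ lie in a single component of $\C\setminus\overline\K$?
\item Appendix II of \cite{T} predicts a harmonic sequence of isolated discrete parameters at each of the other conjectured cusps. Theorem A shows that the model for this prediction consists of boundary points. Does the family contain any isolated discrete parameter at all?
\end{enumerate}

\end{document}
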